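\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\La}{\Lambda}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\TB}{{\mathsf T_B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Semi-Framed Toeplitz Determinants and the Range of Entanglement in the XX and Critical Ising Spin Chains}
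\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two blocks of $m$ and $n$ spins at distance $d$ in the ground state of the XX chain or of the critical Ising chain. We prove that their joint state is exactly separable if $d\ge Cmn$, and that it is entangled and distillable if $d\le cmn$. The constants do not depend on $m$, $n$ or $d$. We also determine how fast the entanglement decays before it vanishes: for $m\le n$ and $Cn\le d\le cmn$, minus the logarithm of the negativity is comparable to $\max\{d/\sqrt{mn},\,d^2/(m^2n)\}$. The proofs rest on uniform estimates for semi-framed Toeplitz determinants whose bulk symbol is supported on an arc, and on a factorization of the Jordan--Wigner string between the blocks.
\end{abstract}

\noindent\emph{Key words:} framed Toeplitz determinants; XX spin chain; Ising chain; separability; entanglement negativity; Markov inequality

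\noindent\emph{2020 Mathematics Subject Classification:} 15B05; 41A17; 81P40; 82B20

\tableofcontents

\section{Introduction}

Let $T_n[\phi]=(\phi_{j-k})_{0\le j,k\le n-1}$ be the Toeplitz matrix built from the Fourier coefficients of $\phi\in L^1(\T)$, and let $D_n[\phi]$ be its determinant. Adjoining one row and one column produces a \emph{semi-framed} Toeplitz determinant. If $D_n[\phi]\ne0$, then
\begin{equation}\label{semi}
\frac1{D_n[\phi]}\det\begin{bmatrix}T_n[\phi]&v\\u^*&0\end{bmatrix}=-\ip u{T_n[\phi]^{-1}v},\qquad u,v\in\C^n .
\end{equation}
Gharakhloo \cite{G} proved strong Szeg\H o limit theorems for such determinants with analytic nonvanishing bulk symbols and certain classes of frames. One of his motivations was the entanglement problem for two blocks of $m$ and $n$ spins in the XX chain, separated by $k$ sites. Jin and Korepin \cite{JK} met semi-framed determinants in this problem. Brightmore et al.\ \cite{BGIKMMV} analysed the case $k=1$ and named the regime $k,m,n\to\infty$ as the real goal.

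Those works concern entropies. An entropy or a mutual information does not tell whether the two blocks are entangled \emph{with each other}, because it also counts classical correlations. The present paper studies the entanglement between the blocks, uniformly in all three parameters.

We treat the chains
\[
H_{\rm XX}=-\frac12\sum_{j\in\Z}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\big)-\cos\theta_0\sum_{j\in\Z}\sigma^z_j,\qquad
H_{\rm Ising}=-\sum_{j\in\Z}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^z_j\big),
\]
where $0<\theta_0<\pi$. Each has a unique ground state $\omega$ \cite{AM,LSM}. Put $d=k+1$ and
\[
A=\{-m+1,\dots,0\},\qquad M=\{1,\dots,d-1\},\qquad B=\{d,\dots,d+n-1\}.
\]
Let $\rho_A$, $\rho_B$ and $\rho_{AB}$ be the reduced density matrices of the spins in $A$, $B$ and $A\cup B$.

The state $\rho_{AB}$ is \emph{separable} if it is a convex combination of product states, and \emph{entangled} otherwise. Its \emph{negativity} \cite{ViW} is
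\[
\cN=\tfrac12\big(\|\rho_{AB}^\TB\|_1-1\big),
\]
where $\TB$ is the partial transposition on $B$. It vanishes for separable states. We call $\rho_{AB}$ \emph{distillable} if $\ip\Psi{\rho_{AB}^\TB\Psi}<0$ for some vector $\Psi$ of Schmidt rank two. In that case Bell pairs can be extracted from copies of $\rho_{AB}$ by local operations and classical communication \cite{HHH}. There are two basic questions.

\begin{Question}\label{q1}
Up to what distance are blocks of $m$ and $n$ spins entangled?
\end{Question}

\begin{Question}\label{q2}
How does their entanglement decay within that range?
\end{Question}

Question \ref{q1} goes back to \cite{ON,OAFF}, where two single spins of the critical Ising chain were found to be entangled only for $d\le2$. Javanmard et al.\ \cite{JTBBH} observed numerically that the negativity of two blocks also vanishes beyond a threshold, which they could locate for blocks of up to four spins; see also \cite{PW1}. Finiteness of the threshold follows from the separable ball around a product state of full rank \cite{GB,PW2}. General theorems of this type have recently been proved for Gibbs states of chains \cite{S} and for gapped ground states \cite{FJS}. For ground states, the ball argument needs the correlations to fall below the smallest eigenvalues of $\rho_A$ and $\rho_B$. Critical correlations decay only as powers of $d$, so in our setting this gives at best a bound exponential in $m+n$.

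Harmonic lattices are more accessible, since their reduced states and partial transposes are Gaussian. For these, Klco and Savage \cite{KS1,KS2} found numerically that the threshold grows quadratically with the size of the regions.

Concerning Question \ref{q2}, Wichterich, Molina-Vilaplana and Bose \cite{WMB} conjectured from numerical data for the XX and Ising chains that, for $m=n$, the negativity decays exponentially in $d/n$ with a power prefactor. The same was observed for the harmonic chain \cite{MRPR}. In the continuum, replica computations predict decay faster than any power \cite{CCT}, and a Gaussian lower bound for the Dirac field was given in \cite{SR}. Exact continuum formulas have recently been derived for the massless scalar and Dirac fields \cite{Dirac,PHJ}. These results do not address the threshold, which disappears in the continuum limit \cite{VW}.

\subsection{An outline of main results}

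Throughout, $c$ and $C$ denote positive constants that depend only on the chain and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

\subsubsection{The range of entanglement}

\begin{Theorem}\label{range}
For the XX chain with any $\theta_0\in(0,\pi)$, and for the critical Ising chain, there are constants $c,C>0$ such that for all $m,n,d\ge1$:
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] if $d\ge Cmn$, then $\rho_{AB}$ is separable;
\item[{\rm(b)}] if $d\le cmn$, then $\rho_{AB}$ is distillable, and in particular entangled.
\end{enumerate}
\end{Theorem}

Thus two blocks of $n$ spins are entangled up to a distance of order $n^2$. A single spin is entangled with a block of $n$ spins up to a distance of order $n$.

\subsubsection{The decay of the negativity}

\begin{Theorem}\label{decay}
For the same chains there are constants $c,C>0$ such that, whenever $m\le n$ and $Cn\le d\le cmn$,
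\[
\ee^{-C\La_*}\le\cN\le\ee^{-c\La_*},\qquad\text{where}\quad\La_*=\max\Big\{\frac d{\sqrt{mn}},\ \frac{d^2}{m^2n}\Big\}.
\]
\end{Theorem}

For $m=n$ this is the exponential law conjectured in \cite{WMB}, up to the constant in the exponent, and it persists up to the scale at which entanglement disappears. For $m\ll n$ the decay changes from exponential to Gaussian at $d\asymp m^{3/2}n^{1/2}$.

\begin{Remark}
We determine orders of magnitude only. Whether the threshold divided by $mn$ has a limit as $m,n\to\infty$ is left open.
\end{Remark}

\subsubsection{A common formulation}

By reflection symmetry we assume $m\le n$. For a parameter $\La\in[1,\infty]$ put
\begin{equation}\label{param}
\mu=\sqrt{m\min\{m,\La\}},\qquad\nu=\sqrt{n\min\{n,\La\}},\qquad t=\frac{\mu\nu}d .
\end{equation}
We will often use that $m\le\mu^2$, $\mu\le\nu\le n\le\nu^2$ and $\nu/n\le\mu/m$.

\begin{Theorem}\label{common}
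There are constants $K\ge1$ and $0<t_0<1<t_1$ such that the following holds for $m\le n\le d/K$.
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] If $t\le t_0$, then $\cN\le\ee^{-\La}$. If moreover $\La=\infty$, then $\rho_{AB}$ is separable.
\item[{\rm(b)}] If $t\ge t_1$ and $\La<\infty$, then $\rho_{AB}$ is distillable and $\cN\ge\frac18\ee^{-4\La}$.
\end{enumerate}
\end{Theorem}

The scale $mn$ comes from Markov's inequality. A polynomial of degree $n$ that is normalized on the Fermi arc can vary on the scale $n^{-2}$ at the endpoints of the arc. In Section \ref{sec2} we turn this into bounds for \eqref{semi}. Section \ref{sec3} proves part (a). The main difficulty there is the Jordan--Wigner string across $M$, which makes $\rho_{AB}$ non-Gaussian. Section \ref{sec4} proves part (b) by constructing an entanglement witness. Theorems \ref{range} and \ref{decay} are deduced in Section \ref{sec5}.

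\section{Semi-framed Toeplitz determinants with arc-supported symbols}\label{sec2}

For the Ising chain we set $\theta_0=\pi/2$. Let $I_+=[-\theta_0,\theta_0]$ and $I_-=[\theta_0,2\pi-\theta_0]$, and let $\phi_\pm$ be the indicator functions of the corresponding arcs. For $f\in\ell^2(\Z)$ write $\hat f(\theta)=\sum_xf_x\ee^{\ii x\theta}$, and let $P_\pm$ be the projection that multiplies $\hat f$ by $\phi_\pm$. For $x\ne y$,
\begin{equation}\label{sine}
(P_+)_{xy}=-(P_-)_{xy}=\frac{\sin\theta_0(y-x)}{\pi(y-x)}.
\end{equation}
For $|x|<y$ this gives the multipole expansion
\begin{equation}\label{multi}
(P_+)_{xy}=\frac1{2\pi\ii}\sum_\pm\pm\sum_{r\ge0}\big(x^r\ee^{\mp\ii\theta_0x}\big)\big(y^{-r-1}\ee^{\pm\ii\theta_0y}\big).
\end{equation}

Let $X\subset\Z$ be a finite interval and $1_X$ the projection onto $\ell^2(X)$. The compression of $P_\pm$ to $\ell^2(X)$ is the positive definite matrix $T_\pm=T_{|X|}[\phi_\pm]$, and $T_++T_-=1$. Put
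\[
W_X=T_+T_-,\qquad V_X=\big(W_X+\ee^{-2\La}\big)^{-1/2}1_X .
\]
For $\La=\infty$ and $v\in\ell^2(X)$ we have $\|V_Xv\|^2=\ip v{T_+^{-1}v}+\ip v{T_-^{-1}v}$. Up to sign, this is the sum of the ratios \eqref{semi} with bulk symbols $\phi_\pm$ and frame $u=v$. We need to bound it for the frames that occur in \eqref{multi}.

\begin{Definition}
A vector $f\in\ell^2(X)$ is \emph{admissible} if $\|f\|\le\ee^\La$ and $\min\{\|P_+f\|,\|P_-f\|\}\le1$.
\end{Definition}

Since $(W_X+\ee^{-2\La})^{-1}\le2\sum_\pm(T_\pm+\ee^{-2\La})^{-1}$, duality gives
\begin{equation}\label{dual}
\|V_Xv\|\le2\sup\big\{|\ip vf|\colon f\in\ell^2(X)\text{ admissible}\big\}.
\end{equation}

\subsection{Growth of admissible polynomials}

\begin{Lemma}\label{growth}
Let $q$ be supported in $\{0,\dots,n-1\}$, with $\|q\|\le\ee^\La$ and $\|P_\pm q\|\le1$ for one of the signs. Let $I=I_\pm$ for that sign, and let $\theta_e$ be an endpoint of $I$. Then
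\begin{equation}\label{g1}
|\hat q(\theta)|\le C\nu\exp\big(C\nu|\theta-\theta_e|^{1/2}+n|\theta-\theta_e|\big),\qquad\theta\in\C .
\end{equation}
If $\theta_1\in I$ and $0<\zeta=|\theta_1-\theta_e|\le c\nu^2/n^2$, then
\begin{equation}\label{g2}
|\hat q(\theta_1+\ii\tau)|\le C\nu\exp\big(C\nu\tau/\sqrt\zeta\big),\qquad\tau\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\lambda=\min\{n,\La\}=\nu^2/n$. We first claim that $\|q\|\le\ee^{C\lambda}$. This is clear if $\La\le n$. Otherwise, note that $|\hat q|\le C$ on a subset of $I$ of measure at least $|I|/2$. This subset contains $n$ points with spacings at least $c/n$, and Lagrange interpolation at these points gives $|\hat q|\le C^n$ on the real line. The claim follows, and hence
\begin{equation}\label{crude}
|\hat q(\theta)|\le\sqrt n\exp\big(C\lambda+n|\operatorname{Im}\theta|\big),\qquad\theta\in\C .
\end{equation}

Let $Q=\max\{\sqrt n,\max_I|\hat q|\}$. Let $J\subset I$ be any segment of length $2\varrho$, where $\varrho=c\lambda/n$, and let $G_J$ be the Green function of $\C\setminus J$ with pole at infinity. The subharmonic function $\log|\hat q/Q|$ is at most $0$ on $J$. By \eqref{crude} it is at most $C\lambda$ on the ellipse $G_J=1$. Using the maximum principle inside the ellipse and \eqref{crude} outside it, we get
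\begin{equation}\label{BW}
|\hat q(\theta)|\le Q\exp\big(C\lambda G_J(\theta)+n|\operatorname{Im}\theta|\big),\qquad\theta\in\C .
\end{equation}
If $J=[a,b]$, then $|\nabla G_J(\theta)|=|(\theta-a)(\theta-b)|^{-1/2}$ and $G_J(\theta)\le C(\dist(\theta,J)/\varrho)^{1/2}$. Moreover, $\lambda/\sqrt\varrho\le C\nu$.

It follows that $|\hat q|\le CQ$ within distance $\nu^{-2}$ of $I$. By Cauchy's estimate, $|\hat q'|\le C\nu^2Q$ on $I$. If $Q>\sqrt n$, then $|\hat q|\ge Q/2$ on a subinterval of $I$ of length $c\nu^{-2}$, and $\|P_\pm q\|\le1$ forces $Q\le C\nu$. If $Q=\sqrt n$, this bound is trivial.

Now take $J$ with endpoint $\theta_e$. Then \eqref{BW} gives \eqref{g1}. For $\zeta\le\varrho$ the gradient formula gives $G_J(\theta_1+\ii\tau)\le\tau/\sqrt{\varrho\zeta}$, and also $n\le C\nu/\sqrt\zeta$. This proves \eqref{g2}.
\end{proof}

\subsection{Estimates for the multipole frames}

In this subsection $A$ may be any interval of $m$ integers containing $0$. We keep $B=\{d,\dots,d+n-1\}$ and assume $m\le n\le d/K$, where $K$ is a sufficiently large constant.

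\begin{Lemma}\label{moments}
For admissible $f\in\ell^2(A)$ and $g\in\ell^2(B)$, and all $r\ge0$,
\begin{align*}
\Big|\sum_xf_xx^r\ee^{\pm\ii\theta_0x}\Big|&\le\alpha_r:=C\mu\Big(C\max\Big\{\frac{\mu^2}{r+1},\,m\Big\}\Big)^r,\\
\Big|\sum_yg_yy^{-r-1}\ee^{\pm\ii\theta_0y}\Big|&\le\beta_r:=\frac{C\nu}d\Big(C\max\Big\{\frac{\nu^2}{d^2(r+1)},\,\frac1d\Big\}\Big)^r .
\end{align*}
These numbers satisfy $\alpha_r\ge\mu$ and
\begin{equation}\label{ab}
\alpha_r\beta_r\le Ct\Big(\max\Big\{\frac{Ct^2}{(r+1)^2},\,\frac{Ct}{r+1},\,\frac12\Big\}\Big)^r .
\end{equation}
\end{Lemma}

\begin{proof}
The first sum has modulus $|\hat f^{(r)}(\pm\theta_0)|$. By \eqref{g1}, applied to a translate of $f$, we have $|\hat f|\le C\mu\exp(C\mu\sqrt R+2mR)$ on the circle of radius $R$ about $\pm\theta_0$. The bound follows from Cauchy's estimate with $R=\min\{(r+1)^2/\mu^2,(r+1)/m\}$.

For the second bound, let $I$ be an arc on which $g$ is normalized, and let $\theta_e$ be its endpoint congruent to $\pm\theta_0$. The sum is the $r$-th Taylor coefficient of
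\[
G(z)=\sum_y\frac{g_y\ee^{\ii\theta_ey}}{y-z}=-\ii\int_{\theta_e}^{\theta_e+\ii\infty}\hat g(\theta)\ee^{-\ii(\theta-\theta_e)z}\,\dd\theta,\qquad|z|\le d/2 .
\]
Write $\hat g(\theta)=\ee^{\ii d\theta}\hat q(\theta)$. Take $\zeta=C_1\nu^2/d^2$, with $C_1$ so large that the exponent in \eqref{g2} is at most $d\tau/4$. This $\zeta$ is allowed in Lemma \ref{growth} if $K$ is large. Deform the contour so that it runs along $I$ for a length $\zeta$ and then vertically upwards. By the Cauchy--Schwarz inequality, the horizontal part contributes at most $C\sqrt\zeta\,\ee^{\zeta|z|}$. The vertical part contributes at most
\[
\int_0^\infty C\nu\,\ee^{-3d\tau/4}\,\ee^{(\zeta+\tau)|z|}\,\dd\tau\le\frac{C\nu}d\,\ee^{\zeta|z|}.
\]
Thus $|G(z)|\le C(\nu/d)\ee^{\zeta|z|}$. Now apply Cauchy's estimate with radius $\min\{(r+1)d^2/\nu^2,d/2\}$.

Finally, \eqref{ab} follows by multiplying out, since $\mu^2/d\le t$, $m\nu^2/d^2\le tn/d\le t$ and $m/d\le1/K$.
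\end{proof}

\begin{Corollary}\label{trace}
Suppose that $t\le1$, and let $L$ be an integer with $C\mu^2\le L\le c\min\{d,d^2/\nu^2\}$. Then
\begin{align*}
\|V_AP_\pm V_B\|_1&\le Ct,&\|V_AP_\pm1_{[L,\infty)}\|_1&\le C\mu/\sqrt L,\\
\|1_{[-4L,4L]}P_\pm V_B\|_1&\le C\nu\sqrt L/d,&\|1_{[-4L,4L]}P_\pm1_{[8L,\infty)}\|_1&\le C .
\end{align*}
\end{Corollary}

\begin{proof}
Sum the trace norms of the rank-one terms in \eqref{multi}. By \eqref{dual}, the two factors have norms at most $2\alpha_r$ and $2\beta_r$ after $V_A$ and $V_B$ are applied. In addition, $x^r$ has norm at most $3\sqrt L(4L)^r$ on $[-4L,4L]$, and $y^{-r-1}$ has norm at most $2L^{-r-1/2}$ on $[L,\infty)$. The first series is controlled by \eqref{ab}. The other three are dominated by geometric series with ratio $1/2$.
\end{proof}

\section{Separability at large distances}\label{sec3}

\subsection{Fermions and the Jordan--Wigner string}

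The Jordan--Wigner transformation
\[
\gamma_{2j-1}=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^x_j,\qquad\gamma_{2j}=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^y_j
\]
identifies the even spin observables with the even polynomials in the Majorana operators $\gamma_p$. The state $\omega$ vanishes on odd observables and is quasi-free \cite{AM,LSM}.

We use Araki's self-dual notation \cite{A}. There is a Hilbert space $\cK$ with an antiunitary involution $f\mapsto\bar f$, an orthogonal projection $E$ with $\overline{Ef}=(1-E)\bar f$, and a linear field $\psi$, such that
\[
\psi(f)^*=\psi(\bar f),\qquad\{\psi(f)^*,\psi(g)\}=\ip fg,\qquad\omega\big(\psi(f)^*\psi(g)\big)=\ip f{Eg}.
\]
In particular, $\|\psi(f)\|\le\|f\|$. For our two chains these objects are as follows.
\begin{itemize}\itemsep=0pt
\item XX chain: $\cK=\ell^2(\Z)\oplus\ell^2(\Z)$, $E=P_+\oplus P_-$, and $\psi(f\oplus g)=\sum_j(f_jb_j+g_jb_j^*)$ with $b_j=\frac12(\gamma_{2j-1}+\ii\gamma_{2j})$. The involution conjugates the entries and swaps the summands.
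\item Ising chain: $\cK=\ell^2(\Z)$, $E=P_+$ with $\theta_0=\pi/2$, and $\psi(f)=2^{-1/2}\sum_p\ii^{-p}f_p\gamma_p$. The involution conjugates the $p$-th entry and multiplies it by $(-1)^p$.
\end{itemize}
In both cases we regard $\ell^2(\Z)$ as the first summand of $\cK$, on which $E=P_+$. Operators on $\ell^2(\Z)$, such as $1_X$ and $V_X$, act on each summand, and $\cK_X=1_X\cK$.

In the Ising case each spin occupies two positions of $\cK$, so $(m,n,d)$ becomes $(2m,2n,2d-1)$. This changes $t$ and $d/n$ only by bounded factors and does not affect Theorem \ref{common}. In its proof we therefore let $A,M,B,m,n,d$ refer to positions in $\cK$.

For a subspace $\cG\subset\cK$ invariant under the involution, let $\fA(\cG)$ be the $C^*$-algebra generated by $\psi(\cG)$. We identify $\fA_A=\fA(\cK_A)$ with the spin algebra of $A$ by starting the string at the left end of $A$, and likewise for $B$. Let $Z_X$ be the product of $\sigma^z_j$ over the spins of $X$. For $a\in\fA_A$ and $b\in\fA_B$ we then have, as in \cite{FC},
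\begin{equation}\label{string}
\Tr\rho_{AB}(a\otimes b)=\begin{cases}\omega(ab),&a,b\text{ even},\\ \omega(aZ_AZ_Mb),&a,b\text{ odd},\\0,&a,b\text{ of opposite parity}.\end{cases}
\end{equation}
The string $Z_M$ is the source of the semi-framed determinants in \cite{JK}.

Let $x\mapsto x^\#$ be the automorphism with $\psi(f)^\#=-\psi(f)$. We call $x$ \emph{homogeneous} if $x^\#=\pm x$. Put $\partial_fx=\psi(f)^*x-x^\#\psi(f)^*$. These maps anticommute with each other and satisfy
\[
\partial_f\psi(g)=\ip fg,\qquad\partial_f(xy)=(\partial_fx)y+x^\#\partial_fy,\qquad\|\partial_fx\|\le2\|f\|\|x\| .
\]
Wick's theorem gives
\begin{equation}\label{wick}
\omega\big(\psi(h)^*x\big)=\omega(\partial_{Eh}x),\qquad\text{and for odd $x$,}\qquad\omega\big(x\psi(h)^*\big)=\omega\big(\partial_{(1-E)h}x\big).
\end{equation}

\subsection{A criterion for separability}

For a linear functional $\varphi(a)=\Tr(Ya)$ on $\fA_A$, put
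\[
\|\varphi\|_A=\inf\big\{\|y\|+\ee^\La\|z\|_1\colon Y=\rho_A^{1/2}y\rho_A^{1/2}+z\big\},
\]
where $z=0$ is required if $\La=\infty$. The matrix $\rho_A$ is invertible because $T_\pm>0$. Define $\|\cdot\|_B$ in the same way. For a bilinear form $\Phi$ on $\fA_A\times\fA_B$, put
\[
\|\Phi\|_\pi=\inf\Big\{\sum_j\|\varphi_j\|_A\|\varphi'_j\|_B\colon\Phi(a,b)=\sum_j\varphi_j(a)\varphi'_j(b)\Big\}.
\]
Since $Z_A$ commutes with $\rho_A$, these norms are unchanged when $a$ is multiplied by $Z_A$ on either side, and in particular under $a\mapsto a^\#$. The same holds for $b$. Hence projecting $a$ and $b$ onto their even or odd parts does not increase $\|\Phi\|_\pi$.

The next lemma is a dimension-free variant of the separable ellipsoid of \cite{WPLWK}. Decompositions of this kind are used to bound entanglement measures in \cite{HS}.

\begin{Lemma}\label{crit}
Let $\Phi(a,b)=\Tr(\rho_{AB}-\rho_A\otimes\rho_B)(a\otimes b)$. If $\|\Phi\|_\pi<1/2$, then $\cN\le\ee^{-\La}$. If moreover $\La=\infty$, then $\rho_{AB}$ is separable.
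\end{Lemma}

\begin{proof}
We can write
\[
\rho_{AB}-\rho_A\otimes\rho_B=\sum_j\big(\rho_A^{1/2}y_j\rho_A^{1/2}+z_j\big)\otimes\big(\rho_B^{1/2}y'_j\rho_B^{1/2}+z'_j\big)
\]
with $\sum_j(\|y_j\|+\ee^\La\|z_j\|_1)(\|y'_j\|+\ee^\La\|z'_j\|_1)\le1/2$. Expand, take Hermitian parts, and use $\|\rho^{1/2}y\rho^{1/2}\|_1\le\|y\|$. This gives
\[
\rho_{AB}=(\rho_A\otimes\rho_B)^{1/2}\Big(1+\sum_jp_j\,h_j\otimes h'_j\Big)(\rho_A\otimes\rho_B)^{1/2}+Y .
\]
Here $h_j,h'_j$ are Hermitian contractions, $p_j\ge0$, $\sum_jp_j\le1$, and $Y$ is Hermitian with $\|Y^\TB\|_1\le\ee^{-\La}$. The identity
\[
2(1+h\otimes h')=(1+h)\otimes(1+h')+(1-h)\otimes(1-h')
\]
shows that $\rho_{AB}-Y$ is a sum of tensor products of positive operators. Both claims follow.
\end{proof}

\subsection{Wick expansions relative to the marginals}

For $f\in\cK$ put $|f|_A=\|(V_A+1_{\Z\setminus A})f\|$, and define $|f|_B$ similarly. Both norms are invariant under the involution.

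\begin{Lemma}\label{one}
Let $u\in\fA(\cK_A^\perp)$ be homogeneous and $f_1,\dots,f_r\in\cK$. Then the functional $\varphi(a)=\omega(\partial_{f_1}\cdots\partial_{f_r}(au))$ satisfies $\|\varphi\|_A\le7^r\|u\|\prod_i|f_i|_A$.
\end{Lemma}

\begin{proof}
First let $r=0$ and write $\omega(au)=\Tr(Ya)$. If $u$ commutes with $\fA_A$, the Cauchy--Schwarz inequality gives
\[
|\omega(a_1^*a_2u)|\le\|u\|\,\omega(a_1^*a_1)^{1/2}\omega(a_2^*a_2)^{1/2},\qquad a_1,a_2\in\fA_A .
\]
This says that $\|\rho_A^{-1/2}Y\rho_A^{-1/2}\|\le\|u\|$, which settles the case of even $u$. For odd $u$ write $au=(aZ_A)(Z_Au)$ and note that $Z_Au$ commutes with $\fA_A$.

Next we show how to move a derivative from $a$ to $u$. For $f\in\cK_A$ put $h=1_{\Z\setminus A}EW_A^{-1}f$. Since $1_AE1_{\Z\setminus A}E1_A=W_A$, we have $\|h\|=\|W_A^{-1/2}f\|$ and $Eh=f+h'$, where $h'\perp\cK_A$ and $\|h'\|\le\|h\|$. Applying \eqref{wick} to $x=au$ gives
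\begin{equation}\label{move}
\omega\big((\partial_fa)u\big)=\omega(a^\#u'),\qquad u'=\psi(h)^*u-\partial_{h'}u,\qquad\|u'\|\le3\|W_A^{-1/2}f\|\|u\| .
\end{equation}
The element $u'\in\fA(\cK_A^\perp)$ is homogeneous and does not depend on $a$, so \eqref{move} can be iterated.

In general, split each $f=f_i$ as $f'+f''+f'''$, where
\[
f'=W_AV_A^2f,\qquad f''=\ee^{-2\La}V_A^2f,\qquad f'''=1_{\Z\setminus A}f .
\]
Then $\|f'\|\le\|W_A^{-1/2}f'\|\le|f|_A$, $\|f''\|\le\ee^{-\La}|f|_A$ and $\|f'''\|\le|f|_A$. Expand $\varphi$ into $3^r$ terms. A derivative along $f'''$ acts only on $u$, up to $a\mapsto a^\#$, and costs a factor $2|f|_A$. In a term without any $f''$, we remove each derivative along $f'$ by \eqref{move}, at the cost $3|f|_A$, and use the case $r=0$. A term containing some $f''$ has modulus at most $\ee^{-\La}2^r\|a\|\|u\|\prod_i|f_i|_A$, and we put it into the part $z$ in the definition of $\|\cdot\|_A$. Summing over all terms gives at most the factor $(3+2+2)^r$.
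\end{proof}

\begin{Lemma}\label{two}
Let $\cG_1\supset\cK_A$ and $\cG_2\supset\cK_B$ be orthogonal finite-dimensional subspaces, invariant under the involution, with projections $\Pi_1$ and $\Pi_2$. Put
\[
\mathfrak s=\big\|(V_A+1_{\Z\setminus A})\Pi_1E\Pi_2(V_B+1_{\Z\setminus B})\big\|_1 .
\]
Let $u\in\fA(\cG_1\ominus\cK_A)$ and $v\in\fA(\cG_2\ominus\cK_B)$ be homogeneous, and let $\xi\in\cK$. Then, as bilinear forms in $(a,b)$,
\begin{align}
\|\omega(ab)-\omega(a)\omega(b)\|_\pi&\le\ee^{49\mathfrak s}-1,\label{even}\\
\big\|\omega\big(\partial_\xi(au\,bv)\big)\big\|_\pi&\le7\ee^{49\mathfrak s}\big(|\Pi_1\xi|_A+|\Pi_2\xi|_B\big)\|u\|\|v\| .\label{odd}
\end{align}
\end{Lemma}

\begin{proof}
The singular value decomposition gives $f_i\in\cG_1$ and $g_i\in\cG_2$ with $\Pi_1E\Pi_2=\sum_i\ip{g_i}{\cdot}\,\bar f_i$ and $\sum_i|f_i|_A|g_i|_B=\mathfrak s$. So for $k_1\in\cG_1$ and $k_2\in\cG_2$,
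\[
\omega\big(\psi(k_1)\psi(k_2)\big)=\sum_i\ip{f_i}{k_1}\ip{g_i}{k_2}.
\]
Define $\omega_0(x_1x_2)=\omega(x_1)\omega(x_2)$ for $x_j\in\fA(\cG_j)$. In Wick's theorem, separate the pairs that join $\cG_1$ to $\cG_2$ from the others. This yields, on $\fA(\cG_1\oplus\cG_2)$,
\[
\omega=\omega_0\circ\exp\Big(\sum_i\partial_{g_i}\partial_{f_i}\Big)=\omega_0\circ\prod_i\big(1+\partial_{g_i}\partial_{f_i}\big).
\]
On this algebra $\partial_\xi=\partial_{\Pi_1\xi}+\partial_{\Pi_2\xi}$. After expanding, each term is, up to sign, a functional of $a$ times a functional of $b$, both of the type in Lemma \ref{one}. The estimates follow from $\prod_i(1+49|f_i|_A|g_i|_B)\le\ee^{49\mathfrak s}$.
\end{proof}

\subsection{Factorization of the string}

From now on $t$ is small. Put
\[
L_0=\lceil\mu^2t^{-1/4}\rceil,\qquad L=\lceil\mu^2t^{-1/2}\rceil .
\]
Since $\mu^2/d\le t$ and $\mu^2\nu^2/d^2=t^2$, Corollary \ref{trace} applies to both $L_0$ and $L$. Also $m\le L_0$ and $8L<d$.

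To use Lemma \ref{two} we must split $Z_M$ between $\cG_1$ and $\cG_2$. A sharp cut of the lattice would make $\mathfrak s$ grow with $L$. We use instead the smooth folding of Coifman and Meyer \cite{CM}.

\begin{Lemma}\label{fold}
There are subspaces $\cG_1\supset\cK_{[-L,L]}$ and $\cG_2$ as in Lemma {\rm\ref{two}}, with $\mathfrak s\le C$, such that $Z_M=Z_1Z_2$ for homogeneous unitaries $Z_1\in\fA(\cG_1\ominus\cK_A)$ and $Z_2\in\fA(\cG_2\ominus\cK_B)$.
\end{Lemma}

\begin{proof}
Let $(Rf)_x=f_{6L-x}$. This reflection commutes with $E$ and with the involution. Fix a smooth real odd function $\vartheta_0$ that equals $\pi/2$ on $[1,\infty)$, and put
\[
\vartheta(x)=\vartheta_0(x/L-3),\qquad\Theta=\sin\vartheta+(\cos\vartheta)R .
\]
Since $R$ anticommutes with $\sin\vartheta$ and commutes with $\cos\vartheta$, we have $\Theta^*=\Theta$ and $\Theta^2=1$. Moreover, $\Theta$ commutes with the involution, equals $-1$ on positions $x\le2L$, and equals $+1$ on positions $x\ge4L$.

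Let $\cG_1$ and $\cG_2$ be the eigenspaces of $\Theta$ in $\cK_{[-L,d+n-1]}$ for the eigenvalues $-1$ and $+1$. Then $\cG_1\subset\cK_{[-L,4L]}$, $\cG_2\subset\cK_{[2L,\infty)}$, and $\cK_M=(\cK_M\cap\cG_1)\oplus(\cK_M\cap\cG_2)$. Up to a phase, $Z_M$ is the product of the unitaries $\sqrt2\psi(e)$ over any orthonormal basis of $\cK_M$ consisting of vectors $e=\bar e$. Choosing a basis adapted to the decomposition gives $Z_M=Z_1Z_2$.

Split off $1_A$ from $\Pi_1$ and $1_B$ from $\Pi_2$. By Corollary \ref{trace},
\[
\mathfrak s\le\|V_AEV_B\|_1+\|V_AE1_{[L,\infty)}\|_1+\|1_{[-4L,4L]}EV_B\|_1+\|\Pi_1E\Pi_2\|_1\le C+\|\Pi_1E\Pi_21_X\|_1,
\]
where $X=[-2L,8L]$. The projection $1_X$ commutes with $R$, $\Pi_1$ and $\Pi_2$, and
\[
2\Pi_1E\Pi_2=\Pi_1[E,\Theta]\Pi_2=\Pi_1\big([E,\sin\vartheta]+[E,\cos\vartheta]R\big)\Pi_2 .
\]
So it suffices to bound $\|1_X[P_+,\chi(\cdot/L)]1_X\|_1$ for a fixed smooth function $\chi$. By \eqref{sine}, the entries of this matrix are
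\[
\frac{\sin\theta_0(y-x)}{\pi L}\,\Xi\Big(\frac xL,\frac yL\Big),\qquad\Xi(p,q)=\frac{\chi(q)-\chi(p)}{q-p}.
\]
The function $\Xi$ is smooth, so on $[-2,8]^2$ it is given by an absolutely convergent Fourier series of a larger period. Each exponential in this series contributes two rank-one matrices of norm at most $|X|/L\le11$. Hence the trace norm is bounded independently of $L$.
\end{proof}

\subsection{Proof of Theorem \ref{common}(a)}

By \eqref{string} and Lemma \ref{crit}, it is enough to show that the even--even and odd--odd parts of $\Phi$ have small norm. For the even--even part take $\cG_1=\cK_A$ and $\cG_2=\cK_B$ in \eqref{even}. Corollary \ref{trace} gives $\mathfrak s\le Ct$, so this part has norm at most $Ct$.

For the odd--odd part we must bound $\omega(x)$, where $x=aZ_Mb$ with $a$ and $b$ odd. We will find a mode that is almost empty and that the string turns into an almost full one. Let $U=1-2\cdot1_M$, and let $h\in\cK$ vanish on $A\cup B$. Then $\psi(h)^*x=x\psi(Uh)^*$. Inserting the anticommutator of $\psi(h)^*$ and $\psi(h)$ and using \eqref{wick}, we obtain
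\begin{equation}\label{insert}
\|h\|^2\omega(x)=\omega\big(\psi(h)^*\psi(h)x\big)+\omega\big(\psi(h)x\psi(Uh)^*\big)=\omega\big(\partial_\xi(\psi(h)x)\big),
\end{equation}
where $\xi=Eh+(1-E)Uh$.

To choose $h$, let $w_p=p^{-1/2}\ee^{-\ii\theta_0p}$ for $L_0\le p\le L$, and $w_p=0$ otherwise. With the unitary operator $S=2E-1$, put
\[
h_+=w/\|w\|,\qquad h_-=-1_{[-L,-L_0]}Sh_+,\qquad h=h_++h_- .
\]
Then $1\le\|h\|^2\le2$ and $Uh=h_--h_+$. Hence $\xi=h_-+Sh_+$ and $\|\xi\|^2=1-\|h_-\|^2$. By \eqref{sine},
\[
\sum_{p=L_0}^Lw_p(Sw)_{-p}=\frac1{\pi\ii}\sum_{p,q=L_0}^L\frac{1-\ee^{-2\ii\theta_0(p+q)}}{(p+q)\sqrt{pq}} .
\]
The oscillating part is $O(1)$, by summation by parts in $q$. With $l=\log(L/L_0)$, the other part satisfies
\[
\sum_{p,q=L_0}^L\frac1{(p+q)\sqrt{pq}}\ge\int_0^l\!\!\int_0^l\frac{\dd s\,\dd s'}{2\cosh\frac{s-s'}2}\ge\pi l-C .
\]
Since $\|w\|^2\le l+1$, it follows that $\|h_-\|\ge1-C/l$. Therefore $\|\xi\|^2\le C/\log(1/t)$.

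On $A\cup B$ we have $\xi=2Eh_+$. Corollary \ref{trace} thus gives
\[
\|V_A\xi\|\le C\mu/\sqrt{L_0}\le Ct^{1/8},\qquad\|V_B\xi\|\le C\nu\sqrt L/d\le Ct^{3/4}.
\]
For the subspaces of Lemma \ref{fold} we conclude that $|\Pi_1\xi|_A+|\Pi_2\xi|_B\le C/\sqrt{\log(1/t)}$. Moreover, $h\in\cG_1\ominus\cK_A$, and $\psi(h)x=\pm au\,bv$ with $u=\psi(h)Z_1$, $v=Z_2$ and a fixed sign. Now \eqref{insert} and \eqref{odd} bound the odd--odd part. Altogether,
\begin{equation}\label{final}
\|\Phi\|_\pi\le\frac C{\sqrt{\log(1/t)}},
\end{equation}
which is less than $1/2$ for $t\le t_0$ if $t_0$ is small enough. \qed

\begin{Remark}
For $\La=\infty$, estimate \eqref{final} also gives the operator inequalities
\[
(1-\varepsilon)\,\rho_A\otimes\rho_B\le\rho_{AB}\le(1+\varepsilon)\,\rho_A\otimes\rho_B,\qquad\varepsilon=C\Big(\log\frac d{mn}\Big)^{-1/2},
\]
for $d\ge Cmn$. So far beyond the scale $mn$, no measurement outcome in one block, however unlikely, changes the state of the other block appreciably.
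\end{Remark}

\section{Distillability at intermediate distances}\label{sec4}

\subsection{An entanglement witness}

We apply the moment test of Hillery and Zubairy \cite{HZ} to pairs of fermions. Such operators are even, so the string does not appear.

\begin{Lemma}\label{witness}
Let $f_0,f_1\in\ell^2(A)$ and $g_0,g_1\in\ell^2(B)$ have norms at most $\ee^\La$. Suppose that
\[
\|P_+f_i\|\le1,\qquad\|P_-g_j\|\le1,\qquad\big|\det\big[\ip{f_i}{P_-g_j}\big]_{i,j=0,1}\big|\ge2 .
\]
Then $\rho_{AB}$ is distillable and $\cN\ge\frac18\ee^{-4\La}$.
\end{Lemma}

\begin{proof}
Let $a=\psi(f_0)\psi(f_1)-\omega(\psi(f_0)\psi(f_1))$, and define $b$ in the same way from $g_0,g_1$. By Wick's theorem,
\[
\omega(a^*a)=\det[\ip{f_i}{P_+f_j}]\le1,\qquad\omega(bb^*)=\det[\ip{g_i}{P_-g_j}]\le1,\qquad\omega(a^*b)=\det[\ip{f_i}{P_+g_j}].
\]
Since $\ip{f_i}{P_+g_j}=-\ip{f_i}{P_-g_j}$, we may multiply $b$ by a phase so that $\omega(a^*b)\le-2$. For $O=a\otimes1+1\otimes b^{\mathsf T}$ we get
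\[
\Tr\rho_{AB}^\TB O^*O=\omega(a^*a)+\omega(bb^*)+2\operatorname{Re}\omega(a^*b)\le-2 .
\]
The left side is at least $-\cN\|O\|^2$, and $\|O\|\le4\ee^{2\La}$. This gives the bound on $\cN$. The left side is also the sum of $\ip{O^*\Psi}{\rho_{AB}^\TB O^*\Psi}$ over an orthonormal basis of product vectors $\Psi$. Each $O^*\Psi$ has Schmidt rank at most two, so $\rho_{AB}$ is distillable.
\end{proof}

\subsection{Test polynomials}

We need polynomials that are sharply peaked on one side of a Fermi point and not too large on the other side.

Define $\Delta_D$ by $\Delta_D(2\sin^2\varphi)=\sin((2D+1)\varphi)/((2D+1)\sin\varphi)$. This is a polynomial of degree $D$ with $\Delta_D(0)=1$. On $[0,2]$ it satisfies $|\Delta_D(v)|\le\min\{1,(D^2v)^{-1/2}\}$, and Markov's inequality gives $\Delta_D(v)\ge1-D^2v$ there. For integers $D,\ell\ge1$ and $|v|\le2$, put
\[
\kappa_\ell(v)=\Delta_\ell(v^2/2)^2,\qquad w_\ell(v)=\frac\ell3\int_0^v\kappa_\ell(v')\,\dd v',\qquad F_{D,\ell}(v)=\kappa_\ell(v)\,\Delta_D(w_\ell(v))^4 .
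\]
We have $0\le\kappa_\ell(v)\le\min\{1,2(\ell v)^{-2}\}$, and $\kappa_\ell(v)\ge1/2$ for $|v|\le c/\ell$. So $w_\ell$ is an odd increasing polynomial of degree at most $5\ell$, and
\[
c\min\{1,\ell|v|\}\le|w_\ell(v)|\le\min\{1,\ell|v|\}.
\]
By Chebyshev's bound, a polynomial of degree $D$ that is bounded by $1$ on $[0,1]$ is bounded by $6^D$ on $[-1,1]$. Hence $F=F_{D,\ell}$ is a nonnegative polynomial of degree at most $24D\ell$ with $F(0)=1$, and
\begin{equation}\label{F}
\begin{aligned}
F(v)&\ge1/4&&\text{for }0\le v\le c/(D^2\ell),\\
F(v)&\le C\min\{1,(D^2\ell v)^{-2}\}&&\text{for }0\le v\le2,\\
F(v)&\le6^{4D}\kappa_\ell(v)&&\text{for }|v|\le2 .
\end{aligned}
\end{equation}
We will substitute $v=\cos\theta_0-\cos\theta$. Then $v\le0$ on $I_+$ and $v\ge0$ on $I_-$, and $|v|$ is comparable to the distance from $\theta$ to $\{\pm\theta_0\}$ modulo $2\pi$.

\subsection{Proof of Theorem \ref{common}(b)}

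Move the origin to a central site of $A$, and let $d$ now denote the position of the first site of $B$. This increases $d$ by a factor of at most two, which is harmless. We take $t$ large. Note that
\begin{equation}\label{large}
\min\{n,\La\}\ge\min\{m,\La\}=\mu^2/m\ge\mu\nu/n=td/n\ge t .
\end{equation}
For $f\in\ell^2(\Z)$, let $f^{(j)}$ be its translate by $j$ sites.

\medskip\noindent\emph{Step 1: a vector in $B$ that is felt at the origin.} We construct $g$ with $g^{(0)},g^{(1)}\in\ell^2(B)$, $\|g\|\le\ee^\La$ and $\|P_-g\|\le1$, such that for $i,j\in\{0,1\}$
\begin{equation}\label{gdet}
|(P_-g)_{i-j}|\le C\nu/d,\qquad\big|\det[(P_-g)_{i-j}]\big|\ge c\,(\nu/d)^2 .
\end{equation}
Let $\varepsilon\in(0,1)$ be a small number, to be fixed below. Until then, constants do not depend on it. Put
\[
D=\Big\lfloor\frac{\min\{n,\La\}}{120}\Big\rfloor,\qquad\ell=\Big\lfloor\frac n{\min\{n,\La\}}\Big\rfloor,\qquad D_1=\Big\lceil\frac d{\varepsilon n}\Big\rceil,\qquad s=D_1^2\ell .
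\]
Then $D\ell\asymp n$, $D^2\ell\asymp\nu^2$ and $s\asymp d^2/(\varepsilon\nu)^2$. By \eqref{large}, $D_1\le D$ once $t\ge C/\varepsilon$. Let $y_0\le2d$ be a central site of $B$.

For $0\le v\le c/\ell$, the quantity $w=w_\ell(v)$ is a smooth coordinate with $w_\ell'\asymp\ell$, and $|\sin\theta|\ge c$. The range of $w$ contains an interval $[0,c']$ independent of $\ell$. Fix a Lipschitz function $\chi$ on $[0,1]$ with $\chi(0)=1$ and support in $[0,c']$. Then
\[
H_1(w)=\chi(w)\cos y_0\theta,\qquad H_2(w)=-\ii\chi(w)\frac{\sin y_0\theta}{\sin\theta}
\]
are well-defined functions on $[0,1]$, because they are even in $\theta$. Their Lipschitz constants are at most $Cd/\ell$, and $H_1+H_2\sin\theta=\chi\ee^{-\ii y_0\theta}$ on $I_-$.

Timan's theorem \cite[Chapter V]{T} states that for a function $H$ on $[0,1]$ with Lipschitz constant $1$ there is a polynomial $q$ of degree at most $D$ with $|H(w)-q(w)|\le C(\sqrt w/D+1/D^2)$. So there are polynomials $q_1,q_2$ of degree at most $D$ with
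\[
|H_i(w)-q_i(w)|\le\frac{Cd}\ell\Big(\frac{\sqrt w}D+\frac1{D^2}\Big),\qquad0\le w\le1 .
\]
In particular, $|q_i|\le Cd/n\le CD$ on $[0,1]$. With $F=F_{D_1,\ell}(v)$ and $w=w_\ell(v)$, define $g$ by
\[
\hat g(\theta)=\ee^{\ii y_0\theta}\,F\,\big(q_1(w)+q_2(w)\sin\theta\big).
\]
The factor after $\ee^{\ii y_0\theta}$ is a trigonometric polynomial of degree at most $30D\ell\le n/4$. Hence $g^{(0)},g^{(1)}\in\ell^2(B)$.

On $I_-$ we have $|1-\chi(w)|\le C\sqrt w\le C\sqrt{\ell v}\le Cd\sqrt v/\nu$. Since also $d/\nu^2\le1/t$, we obtain
\[
|\hat g-F|\le CF\Big(\frac{d\sqrt v}\nu+\frac1t\Big)\qquad\text{on }I_- .
\]
By \eqref{F},
\[
J:=\frac1{2\pi}\int_{I_-}F\,\dd\theta\asymp\frac1s,\qquad\int_{I_-}F\sqrt v\,\dd\theta\le\frac C{s^{3/2}},\qquad\int_{I_-}F^2(1+sv)\,\dd\theta\le\frac Cs .
\]
The function $F$ is even in $\theta$, and $d/(\nu\sqrt s)\le C\varepsilon$. For $x\in\{-1,0,1\}$ we have $|\cos x\theta-\cos x\theta_0|\le v\le Cd\sqrt v/\nu$ on $I_-$. Therefore
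\[
\|P_-g\|\le\frac C{\sqrt s},\qquad(P_-g)_x=J\big(\cos x\theta_0+O(\varepsilon+1/t)\big).
\]
The last line of \eqref{F} gives
\[
\|g\|\le CD\,6^{5D}\ell^{-1/2}\le CD^26^{5D}s^{-1/2}\le C\ee^\La s^{-1/2}.
\]
Now fix $\varepsilon$ so small that $|\det[(P_-g)_{i-j}]|\ge\frac12J^2\sin^2\theta_0$ for all large $t$. After multiplication by $c\sqrt s$, the vector $g$ has all the required properties.

\medskip\noindent\emph{Step 2: a vector in $A$ that imitates a point mass.} Choose an even integer $N\asymp t$ so large that \eqref{ab} gives $\alpha_r\beta_r\le Ct\,2^{-r}$ for $r\ge N$. Let $\lambda_j=\cos\frac{(2j-1)\pi}{2N}$, $1\le j\le N$, be the zeros of the Chebyshev polynomial of degree $N$. Let $p_j$ be the values at $0$ of the corresponding Lagrange basis polynomials. The Chebyshev polynomial has modulus $1$ at $0$, and its derivative has modulus at least $N$ at each zero. So $|p_j|\le1/(N|\lambda_j|)$, and
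\begin{equation}\label{cheb}
\sum_jp_j=1,\qquad\sum_jp_j\lambda_j^r=0\quad(1\le r<N),\qquad\sum_j|p_j||\lambda_j|^{-1/2}\le C\sqrt N .
\end{equation}
Define $D$ and $\ell$ as in Step 1 but with $m$ in place of $n$, so that now $D^2\ell\asymp\mu^2$. Put
\[
\hat f_+(\theta)=\sum_{\lambda_j<0}p_jF_{D,\ell}(\lambda_jv),\qquad\hat f_-(\theta)=\sum_{\lambda_j>0}p_jF_{D,\ell}(\lambda_jv),\qquad f=f_++f_- .
\]
These trigonometric polynomials have degree at most $m/4$, so $f_\pm^{(0)},f_\pm^{(1)}\in\ell^2(A)$. On $I_\pm$, all the arguments $\lambda_jv$ that occur in $\hat f_\pm$ lie in $[0,2]$. Hence \eqref{F} and \eqref{cheb} give
\begin{equation}\label{fnorm}
\|P_\pm f_\pm\|\le\frac{C\sqrt t}\mu,\qquad\|f_\pm\|\le\frac{C\sqrt t\;6^{4D}}{\sqrt\ell}\le\frac{C\sqrt t}\mu\,\ee^\La .
\end{equation}
By \eqref{cheb}, the function $\hat f-1$ vanishes to order at least $N$ at $\pm\theta_0$.

\medskip\noindent\emph{Step 3: the pairing.} Let $\delta_i$ be the point mass at $i\in\{0,1\}$. The moments of $f^{(i)}-\delta_i$ considered in Lemma \ref{moments} vanish for $r<N$. For $r\ge N$ they are at most $C\sqrt t\,\alpha_r/\mu$, by \eqref{fnorm} and $\alpha_r\ge\mu$. Since $g^{(j)}$ is admissible, \eqref{multi} gives
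\[
\big|\ip{f^{(i)}-\delta_i}{P_-g^{(j)}}\big|\le\frac{C\sqrt t}\mu\sum_{r\ge N}\alpha_r\beta_r\le\frac{C\sqrt t}\mu .
\]
Also $|\ip{f_-^{(i)}}{P_-g^{(j)}}|\le\|P_-f_-\|\|P_-g\|\le C\sqrt t/\mu$. As $\sqrt t/\mu=t^{-1/2}\nu/d$, we arrive at
\[
\ip{f_+^{(i)}}{P_-g^{(j)}}=(P_-g)_{i-j}+O\big(t^{-1/2}\nu/d\big).
\]
By \eqref{gdet}, the determinant of this matrix has modulus at least $c(\nu/d)^2$ for large $t$.

Finally, put $f_i=c\mu t^{-1/2}f_+^{(i)}$ and $g_j=g^{(j)}$. By \eqref{fnorm}, these vectors satisfy the norm conditions of Lemma \ref{witness}. Moreover,
\[
\big|\det[\ip{f_i}{P_-g_j}]\big|\ge c\,\frac{\mu^2}t\,\frac{\nu^2}{d^2}=ct\ge2
\]
once $t$ is large enough. Lemma \ref{witness} completes the proof. \qed

\subsection{A single spin and a long block}

Theorem \ref{common} does not cover distances shorter than $Kn$. For these we use a quantitative lattice version of the Reeh--Schlieder argument of Verch and Werner \cite{VW}. From here on $m$, $n$ and $d$ count spins again.

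\begin{Lemma}\label{single}
There is a constant $K_1$ such that $\rho_{AB}$ is distillable whenever $n\ge K_1d$.
\end{Lemma}

\begin{proof}
Fix one of the two arcs. By Runge's theorem there is a polynomial $q$ with $q(0)=1$ and $|q|\le1/2$ on that arc. Choose $r<1/2$ with $|q|\ge3/4$ on $|z|\le r$. Let $p$ be the Taylor polynomial of degree $j-1$ of $q^{-N}$ at $0$, where $N=\lfloor n/\deg q\rfloor$. Then $|p|\le(4/3)^Nr^{-j}$ on $\T$. So $z^{-j}(1-pq^N)$ is a polynomial of degree less than $n$ that differs from $z^{-j}$ by at most $r^{-j}(2/3)^N$ on the arc. Consequently, every Majorana operator $\gamma=\sqrt2\psi(e)$ of the spins $0,\dots,d$ satisfies
\[
\dist(Ee,E\cK_B)\le\delta:=C^d\ee^{-cn}.
\]

Represent $\omega$ by the vacuum $\Omega$ of the Fock space over $E\cK$, where $\psi(f)$ creates $Ef$ and annihilates $E\bar f$. Then $\fA_B\Omega$ is the Fock space over $E\cK_B$. Let $x$ be a product of $l\le2d+2$ of the above operators $\sqrt2\psi(e_i)$. The annihilation operator of a unit vector $k\in E\cK$ maps $x\Omega$ to a vector of norm at most $\sqrt2\sum_i|\ip k{Ee_i}|$. Sum the squares over an orthonormal basis of $E\cK\ominus E\cK_B$. This shows that in the state $x\Omega$ the expected number of particles outside $E\cK_B$ is at most $2l^2\delta^2$. Hence $\dist(x\Omega,\fA_B\Omega)\le\sqrt2\,l\delta$.

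One of the four Bell projections $y$ of the spins $0$ and $d$ has $\|y\Omega\|\ge1/2$. It is a combination of four even products $x$ as above, with coefficients of modulus $1/4$. If $K_1$ is large, there is therefore an even $b\in\fA_B$ with $\|b\Omega-y\Omega\|<1/4$. Then $\|(1-y)b\Omega\|<1/4<\|yb\Omega\|$. Since $(1-2y)^\TB=2y'$ for another Bell projection $y'$, we get
\[
0>\omega\big(b^*(1-2y)b\big)=2\Tr\rho_{AB}^\TB\,b^{\mathsf T}y'(b^{\mathsf T})^* .
\]
The operator $b^{\mathsf T}y'(b^{\mathsf T})^*$ is a sum of positive rank-one operators built from vectors of Schmidt rank at most two. So $\rho_{AB}$ is distillable.
\end{proof}

\section{Proofs of Theorems \ref{range} and \ref{decay}}\label{sec5}

\subsection{Proof of Theorem \ref{range}}

Assume $m\le n$. For $\La\ge n$ we have $t=mn/d$. If $d\ge Cmn$ with $C=\max\{K,1/t_0\}$, then Theorem \ref{common}(a) with $\La=\infty$ shows that $\rho_{AB}$ is separable.

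Now let $d\le cmn$ with $c$ small. If $d\ge Kn$, apply Theorem \ref{common}(b) with $\La=n$. If $d\le n/K_1$, apply Lemma \ref{single}. In the remaining case $n/K_1<d<Kn$ we have $m\ge1/(cK_1)$ and $d>m/K_1$, so $m$ and $d$ are both large. Keep only the first $n'=\lfloor d/K\rfloor$ spins of $B$ and the last $m'=\min\{m,n'\}$ spins of $A$. For small $c$,
\[
\frac{m'n'}d\ge\frac{m'}{2K}\ge t_1 .
\]
By Theorem \ref{common}(b), the state of these smaller blocks is distillable, and hence so is $\rho_{AB}$. \qed

\subsection{Proof of Theorem \ref{decay}}

The number $\La_*$ solves $mn\La_*\min\{m,\La_*\}=d^2$. If $Cn\le d\le cmn$ with $c\le1$, then $C\le\La_*\le cn$. We may therefore choose $C$ and $c$ so that $t_0^2\La_*\ge1$ and $t_1^2\La_*\le n$. For $\La\le n$, definition \eqref{param} reads
\[
t^2=\frac{mn\La\min\{m,\La\}}{d^2}.
\]
So $\La=t_0^2\La_*$ gives $t\le t_0$, and $\La=t_1^2\La_*$ gives $t\ge t_1$. Theorem \ref{common} yields
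\[
\tfrac18\exp\big(-4t_1^2\La_*\big)\le\cN\le\exp\big(-t_0^2\La_*\big).
\]
Since $\La_*\ge1$, the factor $1/8$ can be absorbed into the exponent. \qed

\end{document}
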